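\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

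\begin{document}
\title{Symplectic Instantons, Surface Defects, and the Inozemtsev System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider instanton counting for $\mathrm{Sp}(2N)$ with four fundamental hypermultiplets and one antisymmetric hypermultiplet, defined by equivariant integration over spaces of based stable maps. For every $N$, we prove that the partition function with a full surface defect solves the non-stationary Schr\"odinger equation of the $N$-particle Inozemtsev system, with five independent couplings. The instanton counting parameter is the modular lambda invariant of the elliptic curve. We deduce:
\begin{enumerate}
\item the Nekrasov--Shatashvili formula for the formal Floquet eigenvalues of the Inozemtsev Hamiltonian;
\item Nekrasov's conjecture for this theory, with the Seiberg--Witten system proposed by Argyres, Chalykh and L\"u;
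\item the splitting of the prepotential into rank one prepotentials when the antisymmetric mass vanishes.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}
Let $G=\mathrm{Sp}(2N)$, with defining representation $V$. Consider the four-dimensional $\mathcal N=2$ gauge theory whose matter consists of one copy of $\wedge^2V$, of mass $m$, and four copies of $V$, of masses $m_1,\dots,m_4$. It describes $N$ threebranes at a $D_4$ singularity in F-theory \cite{DLS,ASYT}. Its \emph{instanton partition function}, and the version with a \emph{full surface defect}, are
\begin{equation}\label{eq_partition}
Z=\sum_{d\geq0}Q^d\int_{\cM_d}\ee,
\qquad
\Phi=\sum_{\beta=(d_0,\dots,d_N)}q_0^{d_0}\cdots q_N^{d_N}\int_{\cM_\beta}\ee,
\qquad Q=q_0q_1\cdots q_N.
\end{equation}
Here $\cM_d$ is the stable map partial compactification of the moduli space of framed $G$-bundles on $\PP^1\times\PP^1$, the stack $\cM_\beta$ is its analog for bundles with a Borel reduction along a line, and $\ee$ is the Euler class of the bundle of matter zero modes (Definition~\ref{df_partition}). The integrals are rational functions of the Coulomb parameters $a=(a_1,\dots,a_N)$, the two rotation parameters $\hbar,\eps$, and the masses $\mm=(m,m_1,\dots,m_4)$.

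Nekrasov's conjecture \cite{Nek} predicts that the limit of $\hbar\eps\log Z$ at $\hbar=\eps=0$ is the instanton part of the prepotential of an integrable system. Nekrasov and Shatashvili \cite{NS} predict that the limit at $\eps=0$ quantizes this system. The first conjecture was proved for unitary groups in \cite{NO,NY}, and for all simple groups without matter in \cite{BE}. For symplectic groups with matter, saddle point equations were derived in \cite{NShad,Sh}. For the present theory, Argyres, Chalykh and L\"u \cite{ACL} identified the expected integrable system as the Inozemtsev system \cite{In}. They matched its spectral curves with the curves of the physics literature, explicitly for $N=1,2$. We derive this system from instanton counting for all $N$.

To write its Hamiltonian, take variables $x_1,\dots,x_N,t$ and put
\[
p_0=te^{-x_1},\qquad p_i=e^{x_i-x_{i+1}}\ \ (0<i<N),\qquad p_N=e^{x_N}.
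\]
Let $u(w)=w/(1-w)^2$ and $P(w)=\sum_{n\in\Z}u(wt^{2n})$. Up to an additive constant, $P(e^x)$ is the Weierstrass function with periods $2\pi i$ and $2\log t$. The \emph{Inozemtsev Hamiltonian} is $H=\hbar^2\Delta-U$, where $\Delta=\sum_i\partial_{x_i}^2$ and
\begin{equation}\label{eq_potential}
U=2\Bigl(m^2-\frac{\hbar^2}4\Bigr)\sum_{i<j}\bigl(P(e^{x_i-x_j})+P(e^{x_i+x_j})\bigr)
+\sum_{i=1}^N\sum_{r=0}^3\Bigl(g_r^2-\frac{\hbar^2}4\Bigr)P(\omega_re^{x_i}),
\end{equation}
\[
(\omega_0,\dots,\omega_3)=(1,-1,t,-t),\qquad
(g_0,\dots,g_3)=(m_1+m_2,\ m_1-m_2,\ m_3+m_4,\ m_3-m_4).
\]
Using $u(w)=u(w^{-1})$, we expand $U$ as a power series in $p=(p_0,\dots,p_N)$. All our results are identities of formal series. We write $|a|^2=\sum a_i^2$.

\begin{maintheorem}\label{thmA}
Let $c_0=c_N=4$ and $c_i=1$ for $0<i<N$. There are series $f_0,\dots,f_N\in\Q[[p]]$ without constant terms, and a series $g$ in $p$ which does not depend on $a$, with the following properties. Substitute $q_i=c_ip_ie^{f_i}$. Then:
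\begin{enumerate}
\item The function
\[
\Psi=e^{g}\,Q^{|a|^2/\hbar\eps}\prod_{i=1}^N(q_iq_{i+1}\cdots q_N)^{-a_i/\hbar}\cdot\Phi
\]
satisfies the non-stationary Inozemtsev equation $\hbar\eps\,t\partial_t\Psi=H\Psi$.
\item For every $N$, the parameter $Q$ is the modular lambda function of the nome $t$:
\[
Q=\theta_2(t)^4/\theta_3(t)^4=16t-128t^2+\cdots.
\]
\end{enumerate}
\end{maintheorem}

For $N=1$ the theory is $\mathrm{SL}(2)$ with four flavors. In that case a differential equation for the defect partition function, defined with parabolic sheaves, was predicted in \cite{AT} and proved in \cite{NT}, and the relation between $Q$ and $t$ is familiar from \cite{Za,AGT}. We know of no earlier proof for $N\geq2$. The closest results in higher rank are those of Braverman \cite{Br}, who obtained the non-stationary Toda equation for theories without matter, and of Negu\c{t} \cite{Neg}, who obtained the non-stationary Calogero--Moser equation in type A with adjoint matter. Both use actions of affine Lie algebras.

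Our proof uses only the poles of $\Phi$ and its growth in $(a,\eps)$. Localization gives a recursion for the residues of $\Phi$, indexed by the real affine roots, in the manner of Givental \cite{Gi1,Gi2}. We distribute the matter along the defect so that the antisymmetric tensor balances the short roots and two pairs of flavors balance the two orbits of long roots. The coefficients of the recursion are then bounded at infinity. This lets us change variables so that $\Phi$ tends to $1$, as in Zamolodchikov's recursion for conformal blocks \cite{Za}. A Liouville argument, of the kind used for Baker--Akhiezer functions \cite{CV}, now produces a Schr\"odinger equation whose potential is independent of $a$ and $\eps$. Finally, the potential is found one root at a time from Gauss's hypergeometric function.

\subsubsection*{The conjectures of Nekrasov and Nekrasov--Shatashvili}
There is a unique series $E(a,\hbar;t)=|a|^2+O(t)$ for which
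\begin{equation}\label{eq_floquet}
H\bigl(e^{-a\cdot x/\hbar}\phi\bigr)=E\,e^{-a\cdot x/\hbar}\phi
\end{equation}
has a solution $\phi=1+O(p)$. Likewise, there is a unique series $E_{\mathrm{cl}}(a;t)=|a|^2+O(t)$ for which the Hamilton--Jacobi equation
\begin{equation}\label{eq_HJ}
|\nabla\sigma-a|^2-U|_{\hbar=0}=E_{\mathrm{cl}}
\end{equation}
has a solution $\sigma=O(p)$ (Lemma~\ref{lem_unique}). Thus $E$ is the formal Floquet eigenvalue, and $E_{\mathrm{cl}}$ is the classical energy expressed in the action variables $a$. Following \cite{DP,BE}, we characterize the Seiberg--Witten prepotential of the Inozemtsev system by the renormalization group equation $t\partial_t\cF_{\mathrm{SW}}=E_{\mathrm{cl}}$. This fixes it up to the $t$-independent one-loop term.

\begin{maintheorem}\label{thmB}
For generic $a$, the coefficients of $\hbar\eps\log Z$ are regular at $\eps=0$ and at $\hbar=\eps=0$. Put $\cF=|a|^2\log Q+\hbar\eps\log Z$ and $Q=\theta_2(t)^4/\theta_3(t)^4$. Up to terms independent of $a$, we have
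\[
t\partial_t\cF\big|_{\eps=0}=E(a,\hbar;t)
\qquad\text{and}\qquad
t\partial_t\cF\big|_{\hbar=\eps=0}=E_{\mathrm{cl}}(a;t).
\]
\end{maintheorem}

\subsubsection*{Massless antisymmetric matter}
The brane picture suggests that the $N$ threebranes do not interact when $m=0$ \cite{DLS,ASYT}. Theorem~\ref{thmB} confirms this to all orders in $Q$.

\begin{maincor}\label{corC}
At $m=\hbar=\eps=0$ we have $\cF^{\mathrm{Sp}(2N)}(a)=\sum_{i=1}^N\cF^{\mathrm{Sp}(2)}(a_i)$, up to terms independent of $a$.
\end{maincor}

\begin{exmp}
The stack $\cM_1$ has $2N$ fixed points. The coefficient of $Q$ in $\hbar\eps\log Z$ at $\hbar=\eps=0$ is
\[
\sum_{i,\pm}\frac{\prod_{f=1}^4(m_f\pm a_i)}{4a_i^2}\prod_{j\neq i}\frac{(m\pm a_i)^2-a_j^2}{a_i^2-a_j^2}
=\frac{|a|^2}2+\frac{m_1m_2m_3m_4}{2m^2}\Bigl(1-\prod_i\Bigl(1-\frac{m^2}{a_i^2}\Bigr)\Bigr)+\text{const},
\]
by the residue theorem. Since $\log Q+Q/2=\log16t+O(t^2)$, the term $|a|^2/2$ disappears on passing from $Q$ to $t$. For $N=1$ we are left with $E_{\mathrm{cl}}=a^2+8m_1m_2m_3m_4\,t/a^2+O(t^2)$, which is also what \eqref{eq_HJ} gives.
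\end{exmp}

\begin{rem}
For a conformal theory, the partition function depends on how small instantons are regularized. Different choices are expected to differ by a reparametrization of $Q$ and a factor independent of $a$; see \cite{HKS}. Our theorems concern the geometric definition \eqref{eq_partition}. We do not prove a comparison with the ADHM contour integrals of \cite{NShad}.
\end{rem}

\subsection*{Notation}
We fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$. The weights of $V$ are $\pm e_i$, the Weyl group is $W$, and $\mathfrak b\subseteq\mathfrak g$ are the Lie algebras. The real affine roots form three classes, each stable under the affine Weyl group:
\[
\text{\emph{short}: }\pm e_i\pm e_j+n\delta,\qquad
\text{\emph{even}: }\pm2e_i+2n\delta,\qquad
\text{\emph{odd}: }\pm2e_i+(2n+1)\delta.
\]
Even and odd roots are called \emph{long}. The simple roots are $\alpha_0=\delta-2e_1$, $\alpha_i=e_i-e_{i+1}$ and $\alpha_N=2e_N$, and $R^+$ is the set of positive real roots. We regard roots as linear forms in $(a,\eps)$ through $e_i=a_i$ and $\delta=\eps$. The affine Weyl group acts on $(a,\eps)$ and fixes $\eps$. For $\alpha\in R^+$ and $n\geq1$, let $\Pi_{\alpha,n}$ be the hyperplane $\alpha=n\hbar$.

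The coroot lattice is $\bigoplus_i\Z\alpha_i^\vee=\Z^N\oplus\Z K$, where $K=\sum_i\alpha_i^\vee$. We write its elements as $\beta=\sum d_i\alpha_i^\vee=\bar\beta+d_0K$, so that $p^\beta=e^{\bar\beta\cdot x}t^{d_0}$. If $\alpha=\bar\alpha+n\delta$, then $\alpha^\vee=\bar\alpha^\vee+n|\bar\alpha^\vee|^2K$, where $|\bar\alpha^\vee|^2$ is $2$ for short roots and $1$ for long roots.

For a rational function $F$, the symbol $\deg F$ denotes its degree in $(a,\eps)$, with $\hbar$ and $\mm$ treated as constants. We use the same notation for functions on $\Pi_{\alpha,n}$. The word \emph{homogeneous} refers to all variables together.

\section{Part I: The partition functions and their poles}

\subsection{Bundles on bubbled lines}\label{sec_moduli}
A \emph{bubbled line} is a connected nodal curve $C$ of genus zero with a degree one map to $\PP^1$ which is an isomorphism near $\infty$. Let $Y$ be a second projective line, with coordinate $y$, and let $\pr\colon C\times Y\to Y$ be the projection. We consider $G$-bundles $\mathsf E$ on $C\times Y$, trivialized along $\infty\times Y$, whose restriction to $C\times y$ is trivial for general $y$. In the \emph{parabolic} case, $\mathsf E$ also carries a $B$-reduction along $C\times0$ which is the standard one at $(\infty,0)$.

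Let $M$ be a representation of $G$ and $M'\subseteq M$ a $B$-stable subspace; without a parabolic structure we take $M'=M$. Let $\mathsf E(M,M')$ be the sheaf of sections of the associated bundle $\mathsf E(M)$ whose values along $C\times0$ lie in $M'$. The complex $R\pr_*\mathsf E(M,M')(-\infty)$ is generically zero, and its zeroth cohomology is torsion free. It is therefore a sheaf of finite length placed in degree one. Hence
\[
\cE(M,M')=H^1\bigl(C\times Y,\mathsf E(M,M')(-\infty\times Y)\bigr)
\]
is the only nonzero cohomology group, and these groups form a vector bundle in families. We call it an \emph{index bundle}.

The determinant of $R\pr_*\mathsf E(V)(-\infty)$ defines the \emph{jumping divisor} $\eta\in\Sym^dY$, where $d$ is the rank of $\cE(V,V)$. The bundle $\mathsf E$ is trivial on $C\times y$ for all $y\notin\eta$. Indeed, a vector bundle of degree zero on each component of $C$ which has no nonzero section vanishing at $\infty$ is trivial, as one sees by removing the leaves of $C$ one at a time. In the parabolic case, let $V_i\subseteq V$ be the $B$-stable isotropic subspace of dimension $i$. We define the \emph{degree} to be $\beta=\sum_{i=0}^Nd_i\alpha_i^\vee$, where $d_i$ is the rank of $\cE(V,V_i^\perp)$. In particular $d_0=d$.

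The framing extends uniquely to a trivialization over $C\times(Y\setminus\eta)$. The equation of $\eta$ annihilates $R^1\pr_*\mathsf E(V)(-\infty)$, so this trivialization gives the first of the inclusions
\[
V\otimes\oh(-\eta)\subseteq\mathsf E(V)\subseteq V\otimes\oh(\eta),
\]
and the second follows by duality. Let $X\to\Sym^dY$ be the projective scheme of self-dual $\oh_Y$-lattices between $V(-\eta)$ and $V(\eta)$, equipped in the parabolic case with an isotropic flag at $0$. Then $\mathsf E$ is the same as a divisor $\eta$ and a map $C\to X_\eta$ sending $\infty$ to the standard point, subject to the closed condition that the resulting bundle has jumping divisor $\eta$. These constructions work in families. We call $(C,\mathsf E)$ \emph{stable} if $C\to\PP^1\times X_\eta$ is a stable map.

Let $\hM_d$ and $\hM_\beta$ be the stacks of stable pairs, without and with parabolic structure. Let $\cM_d$ and $\cM_\beta$ be the open substacks where $\eta$ avoids $\infty\in Y$. On the locus $C=\PP^1$ these are the moduli spaces of framed bundles studied in \cite{BFG,Br}, which are spaces of based maps to affine partial flag varieties.

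The torus $T\times\C^\times_\eps\times\C^\times_\hbar$ acts by changing the framing and rotating the two lines. Our conventions are that the function $y$ has weight $\eps$, and that the tangent space of the first line at $0$ has weight $\hbar$.

\begin{lem}\label{lem_moduli}
The stacks $\hM_d$ and $\hM_\beta$ are smooth separated Deligne--Mumford stacks of finite type.
\begin{enumerate}
\item They are smooth over the stack of bubbled lines, with relative tangent bundles $\cE(\mathfrak g,\mathfrak g)$ and $\cE(\mathfrak g,\mathfrak b)$. The locus $C=\PP^1$ is dense.
\item In nonzero degree, the $\C^\times_\hbar$-fixed locus consists of the maps which are constant on the main component, with a tree of bubbles attached at $0$. It is proper over $\Sym^dY$. Its normal bundle has Euler class $\hbar(\hbar-\psi)$, where $\psi$ is the cotangent class of the tree at the node.
\end{enumerate}
\end{lem}
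\begin{proof}
Each stack is locally closed in a stack of stable maps of fixed degree to the fibers of $\PP^1\times X\to\Sym^dY$. So it is a separated Deligne--Mumford stack of finite type. Deformations of $\mathsf E$ over a given deformation of $C$ are governed by the cohomology of $\mathsf E(\mathfrak g,\mathfrak g)(-\infty)$ or $\mathsf E(\mathfrak g,\mathfrak b)(-\infty)$, which lies in degree one. The stack of bubbled lines is smooth, with $\PP^1$ as a dense open point. This proves smoothness and (1). The fixed locus in (2) is closed in a stack of one-pointed stable maps to the fibers of $X$, so it is proper over $\Sym^dY$. Its two normal directions move the node and smooth it.
\end{proof}

\subsection{The partition functions}
For a representation $M$, let $M_+$ be the sum of the weight spaces whose weights are positive on a regular dominant coweight. For a vector bundle $\cE$ and a linear form $\mu$, let $e_\mu(\cE)=\prod_j(\mu+\xi_j)$, where the $\xi_j$ are the equivariant Chern roots.

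\begin{df}\label{df_partition}
The \emph{matter class} on $\hM_\beta$ is
\[
\ee=e_{m-\hbar/2}\bigl(\cE(\wedge^2V,(\wedge^2V)_+)\bigr)
\prod_{f=1,2}e_{m_f-\hbar/2}\bigl(\cE(V,V_+)\bigr)
\prod_{f=3,4}e_{m_f+\eps/2-\hbar/2}\bigl(\cE(V,V)\bigr).
\]
On $\hM_d$ we use the same formula with every subspace replaced by the whole representation. The series $Z$ and $\Phi=\sum_\beta\Phi_\beta q^\beta$ are defined by \eqref{eq_partition}. The integrals are defined by localization, the fixed loci being proper by Lemma~\ref{lem_moduli}.
\end{df}

The shifts by $\hbar/2$ and $\eps/2$ only normalize the masses. To explain the choice of subspaces, consider the lattice $L=M'\oplus yM[[y]]\subseteq M(\!(y)\!)$. Apart from multiples of $\delta$, its weights have multiplicity one and are as follows:
\begin{equation}\label{eq_weights}
\begin{array}{c|cccc}
(M,M')&(\mathfrak g,\mathfrak b)&(\wedge^2V,(\wedge^2V)_+)&(V,V_+)&(V,V)\\ \hline
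\text{weights}&\gamma&\gamma&\gamma/2&\gamma/2-\delta/2\\
\gamma\in R^+&\text{arbitrary}&\text{short}&\text{even}&\text{odd}
\end{array}
\end{equation}

\subsection{The residue recursion}
Put $[z]_k=\prod_{j=0}^{k-1}(z-j\hbar)$. For $\alpha\in R^+$, let $I_\alpha$ be the finite set of $\gamma\in R^+$ such that $s_\alpha\gamma$ is negative. For $\gamma\in I_\alpha$ the integer $k_\gamma=\langle\gamma,\alpha^\vee\rangle$ is positive, and it is even if $\gamma$ is long. Define a function on $\Pi_{\alpha,n}$ by
\begin{equation}\label{eq_r}
r_{\alpha,n}=\prod_{\gamma\in I_\alpha}\frac{\mathsf N_\gamma}{[\gamma]'_{nk_\gamma}},\qquad
\mathsf N_\gamma=
\begin{cases}
[\gamma+m-\hbar/2]_{nk_\gamma}&\gamma\text{ short},\\
\prod_{f=1,2}[\gamma/2+m_f-\hbar/2]_{nk_\gamma/2}&\gamma\text{ even},\\
\prod_{f=3,4}[\gamma/2+m_f-\hbar/2]_{nk_\gamma/2}&\gamma\text{ odd}.
\end{cases}
\end{equation}
The prime means that the factor $\alpha-n\hbar$, which occurs for $\gamma=\alpha$, is omitted.

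\begin{prop}\label{prop_poles}
The series $\Phi$ has the following properties, and $Z$ has properties (1), (3) and (4).
\begin{enumerate}
\item Each coefficient is homogeneous of degree zero. Its denominator is a product of powers of $\hbar$ and $\eps$ and of distinct forms $n\hbar-\alpha$, with $\alpha\in R^+$ and $n\geq1$.
\item On $\Pi_{\alpha,n}$ we have $(n\hbar-\alpha)\Phi_\beta=r_{\alpha,n}\cdot(\Phi_{\beta-n\alpha^\vee}\circ s_\alpha)$. Here $\Phi_{\beta'}=0$ unless $\beta'$ is a nonnegative combination of simple coroots.
\item The coefficients of $\hbar\log\Phi$ are regular at $\hbar=0$.
\item If all five masses equal $\hbar/2$, then $\Phi=1+O(\hbar^{-2})$ as $\hbar\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem_moduli}, for $\beta\neq0$ we have
\begin{equation}\label{eq_J}
\Phi_\beta=\int_{\cM_\beta^{\C^\times_\hbar}}\frac{\ee}{\hbar(\hbar-\psi)}.
\end{equation}
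The group $\C^\times_\hbar$ acts trivially on the index bundles over its fixed locus. This gives (4).

A point fixed by the whole torus has $\eta=d\cdot0$. It is thus a fixed one-pointed stable map $\varphi$ to the affine flag variety $\Fl$, with the marked point at the identity. The fixed points of $\Fl$ are indexed by the affine Weyl group. The invariant curves through the identity are indexed by $\alpha\in R^+$: the curve joining it to $s_\alpha$ has class $\alpha^\vee$ and tangent weight $-\alpha$ at the identity \cite{Ku}. The fixed loci are therefore described by decorated trees, as in \cite{Ko}. For $Z$ one replaces $\Fl$ by the affine Grassmannian throughout.

Let $\mathcal L$ be the family of translates of $L$ over $\Fl$, and let $L_\infty$ be a constant lattice containing those met by $\varphi$. Since $\oh_C(-\infty)$ has no cohomology,
\[
\cE(M,M')=\chi\bigl(C,\varphi^*(L_\infty/\mathcal L)(-\infty)\bigr)
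\]
in equivariant $K$-theory. This class is a sum over the edges of the tree, each edge being twisted down at its end nearer to $\infty$. For the $n$-fold cover of the curve from the identity to $s_\alpha$, the fixed point formula on $\PP^1$ gives
\begin{equation}\label{eq_edge}
\frac{\operatorname{ch}L-\operatorname{ch}s_\alpha L}{1-e^{-\alpha/n}}
=\sum_{\chi}\ \sum_{j=0}^{n\langle\chi,\alpha^\vee\rangle-1}e^{\chi-j\alpha/n},
\end{equation}
where $\chi$ runs over the weights of $L$ such that $s_\alpha\chi$ is not a weight of $L$.

The rank of an index bundle is linear in the homology class of $\varphi$. Applying \eqref{eq_edge} to the simple roots, we see that this class is $\beta$. By \eqref{eq_weights}, we also see that the dimension of $\cM_\beta$ and the degree of $\ee$ both equal $2\sum d_i$. For $\cM_d$ both numbers are $(2N+2)d$. This proves homogeneity.

In the contribution of a tree, $\hbar$ occurs in the denominator only through $\hbar(\hbar-\psi)$. The class $\psi$ is nilpotent if the marked point lies on a contracted component. It equals $\alpha/n$ if the marked point lies on an edge as in \eqref{eq_edge}. To find the denominators not involving $\hbar$, expand \eqref{eq_J} in $\hbar^{-1}$. The domain of integration is proper over $\Sym^d\mathbb A^1$, an affine space whose weights are multiples of $\eps$. Hence the coefficients of the expansion lie in $\Q[a,\mm,\eps^{\pm1}]$. This proves (1).

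The pole along $\Pi_{\alpha,n}$ comes from the trees whose marked point lies on an edge of type $(\alpha,n)$. Removing this edge leaves a tree of class $\beta-n\alpha^\vee$ based at $s_\alpha$, possibly empty. Translation by $s_\alpha$ identifies such trees with those contributing to $\Phi_{\beta-n\alpha^\vee}$, and acts on their weights by $s_\alpha$. We compare the two contributions on $\Pi_{\alpha,n}$.

The edge has tangent weight $\alpha/n=\hbar$ at its far end. So the node there has the same smoothing weight as if the remaining tree were attached to the main component. If the remaining tree is empty, the edge has an additional infinitesimal automorphism of weight $\alpha/n$, which cancels the weight $\hbar$ of moving the node at $0$. In both cases, the effect of the edge on the deformations of the domain is to add the smoothing weight $\hbar-\alpha/n$ and to remove one zero weight. The latter cancels the zero weight in \eqref{eq_edge} for $(\mathfrak g,\mathfrak b)$. The edge also has $n$ automorphisms. By \eqref{eq_weights} and \eqref{eq_edge}, its total factor is $r_{\alpha,n}/\bigl(n(\hbar-\alpha/n)\bigr)$. This proves (2).

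For (3) we may keep the shifted masses $\mm-\hbar/2$ fixed, since $\Phi$ is polynomial in the masses. A tree $\Gamma$ whose marked point lies on an edge then contributes $q^{\beta(\Gamma)}b_\Gamma/\bigl(\hbar(\hbar+w_\Gamma)\bigr)$, where $b_\Gamma$ and $w_\Gamma\neq0$ are independent of $\hbar$. Every other tree consists of $k\geq2$ such trees attached to a contracted component. With $\mathsf T(z)=\sum_\Gamma q^{\beta(\Gamma)}b_\Gamma/(w_\Gamma-z)=\sum_j\mathsf T_jz^j$, this gives
\[
\hbar\Phi=\hbar+\mathsf T(-\hbar)+\sum_{k\geq2}\frac1{k!}\int_{\overline M_{0,k+1}}\frac{\mathsf T(\psi_1)\cdots\mathsf T(\psi_k)}{\hbar-\psi_0}.
\]
Put $\tau(z)=\sum_j\mathsf T_jz^j/j!$, and let $z_0$ be the series in $q$ with $\tau(z_0)=z_0$. By the multinomial formula for $\psi$-integrals and Lagrange inversion, the last sum equals $\hbar^{-1}\int_0^{z_0}(\tau(z)-z)e^{z/\hbar}dz$ (cf.\ \cite{IZ,Gi2}). Repeated integration by parts yields
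\[
\Phi=e^{z_0/\hbar}\bigl(1-\tau'(z_0)+\hbar\tau''(z_0)-\cdots\bigr),
\]
which proves (3).
\end{proof}

\subsection{The pole at \texorpdfstring{$\eps=0$}{epsilon=0}}
We now compare $\Phi$ with $Z$ by letting the instantons move over the complete curve $Y$. Cancellation of poles between two fixed points is used in a similar way in \cite{Gi1,NY}.

\begin{prop}\label{prop_eps}
The coefficients of $\log\Phi-\log Z$ and of $\eps\log Z$ are regular at $\eps=0$.
\end{prop}
\begin{proof}
The $\C^\times_\hbar$-fixed loci of $\hM_\beta$ and $\hM_d$ are proper. Arguing as for Proposition~\ref{prop_poles}(1), we find that all factors in the denominators of $\int_{\hM_\beta}\ee$ and $\int_{\hM_d}\ee$ involve $\hbar$. So these integrals are regular at $\eps=0$.

We compute them by localization. Let $Y_0=Y\setminus\infty$ and $Y_\infty=Y\setminus0$. Let $\cM^\infty_d\subseteq\hM_d$ be the open substack where $\eta\subseteq Y_\infty$, and let $Z_\infty=\sum_dQ^d\int_{\cM_d^\infty}\ee$. A fixed divisor $d'\cdot0+d''\cdot\infty$ has an equivariant \'etale neighborhood
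\[
S=\{(\eta',\eta'')\in\Sym^{d'}Y_0\times\Sym^{d''}Y_\infty:\eta'\cap\eta''=\emptyset\}.
\]
Over $S$, a lattice is a pair of independent modifications, at $\eta'$ and at $\eta''$, and the flag at $0$ belongs to the first. Projecting to the two factors and stabilizing gives a morphism
\[
\hM_\beta\big|_S\longrightarrow\bigl(\cM_{\beta-d''K}\times\cM^\infty_{d''}\bigr)\big|_S.
\]
It is proper. Indeed, the corresponding morphism of full stable map spaces is proper, a bubble over $\infty$ survives in at least one factor, and the jumping divisor is local on $Y$. It is an isomorphism where both curves are irreducible, so it is birational by Lemma~\ref{lem_moduli}(1). Each index bundle is the space of sections of a torsion sheaf on $Y$. Splitting this sheaf according to its support identifies the bundle with the pullback of the direct sum of the two index bundles. Hence the fixed divisor contributes the product of the two integrals. We conclude that $\Phi Z_\infty$ is regular at $\eps=0$, and in the same way so is $ZZ_\infty$. Both series have constant term $1$, and the first assertion follows.

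Next take $\xi=(\xi',\xi'')\in\Z^N\times\Z^5$. Modify $\hM_d$ by identifying $\mathsf E|_{\infty\times Y}$ with the $G$-bundle induced from the $T$-bundle $\oh_Y(\xi'\cdot0)$. Form the five index bundles in $\ee$ after tensoring with the five line bundles $\oh_Y(\xi''\cdot0)$. The constructions of Section~\ref{sec_moduli} and the argument above apply unchanged. These twists are equivariantly trivial over $Y_\infty$. Over $Y_0$ they translate $(a,\mm)$ by an integral multiple of $\eps$, and every such translation occurs. Therefore
\[
\log Z\bigl((a,\mm)+\xi\eps\bigr)-\log Z(a,\mm)
\]
is regular at $\eps=0$ for every integral vector $\xi$.

Expand a coefficient of $\log Z$ as $\sum_jb_j(a,\mm,\hbar)\eps^j$. If $j$ is the smallest index for which $b_j$ depends on $(a,\mm)$, then the above difference begins with $\eps^{j+1}\partial_\xi b_j$. So $j\geq-1$. For $j\leq-2$, homogeneity now shows that $b_j$ is a constant multiple of $\hbar^{-j}$. On the other hand, Proposition~\ref{prop_poles}(1) and (4) show that $b_j=O(\hbar^{-2})$ when the masses equal $\hbar/2$. Hence $b_j=0$.
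\end{proof}

\section{Part II: The Inozemtsev equation and applications}

\subsection{A computation in rank one}
Let $v(w)=\sum_{j\geq1}v_jw^j$. The equation
\begin{equation}\label{eq_rank_one}
\bigl((w\partial_w)^2-v(w)-\nu^2/4\bigr)\Bigl(w^{-\nu/2}\sum_{n\geq0}\phi_n(\nu)w^n\Bigr)=0,\qquad\phi_0=1,
\end{equation}
is equivalent to $n(n-\nu)\phi_n=\sum_{j=1}^nv_j\phi_{n-j}$. Let $\rho_n(v)$ be the value of $(n-\nu)\phi_n$ at $\nu=n$. It is $v_n/n$ plus a polynomial in $v_1,\dots,v_{n-1}$. Hence the numbers $\rho_n(v)$ determine $v$.

\begin{lem}\label{lem_rank_one}
For $v_{\mu,\mu'}(w)=\bigl((\mu+\mu')^2-\frac14\bigr)u(w)+\bigl((\mu-\mu')^2-\frac14\bigr)u(-w)$ we have
\[
\rho_n(v_{\mu,\mu'})=\frac{(-1)^{n-1}4^n}{n!\,(n-1)!}\prod_{j=0}^{n-1}\Bigl(\mu+\frac{n-1}2-j\Bigr)\Bigl(\mu'+\frac{n-1}2-j\Bigr).
\]
\end{lem}
\begin{proof}
In the variable $s=4w/(1+w)^2$ we have $w\partial_w=\sqrt{1-s}\,s\partial_s$, $u(w)=s/(4-4s)$ and $u(-w)=-s/4$. So \eqref{eq_rank_one} is Fuchsian with three singular points. Its exponents are $\pm\nu/2$ at $0$, $\frac14\pm\frac{\mu+\mu'}2$ at $1$, and $\frac14\pm\frac{\mu-\mu'}2$ at $\infty$. Its solution is therefore
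\[
(s/4)^{-\nu/2}(1-s)^{\frac14-\frac{\mu+\mu'}2}\,{}_2F_1\Bigl(\frac{1-\nu}2-\mu,\ \frac{1-\nu}2-\mu';\ 1-\nu;\ s\Bigr).
\]
The first term with a pole at $\nu=n$ is the term $s^n=4^nw^n+\cdots$ of the hypergeometric series. Its residue gives the formula.
\end{proof}

For $\alpha\in R^+$ put $v_\alpha=v_{\mu,\mu'}$, where
\[
\hbar(\mu,\mu')=(m/2+\hbar/4,\ m/2-\hbar/4),\quad(m_1,m_2),\quad(m_3,m_4)
\]
for $\alpha$ short, even and odd, respectively. Listing the positive real coroots shows that the potential \eqref{eq_potential} is
\begin{equation}\label{eq_U_roots}
U=\hbar^2\sum_{\alpha\in R^+}|\bar\alpha^\vee|^2\,v_\alpha(p^{\alpha^\vee}).
\end{equation}
For $\beta=\sum d_i\alpha_i^\vee$ let $\ell(\beta)=d_0+d_N$, and put $\tilde r_{\alpha,n}=4^{n\ell(\alpha^\vee)}r_{\alpha,n}$.

\begin{lem}\label{lem_r_limit}
On $\Pi_{\alpha,n}$ we have $\deg\bigl(\tilde r_{\alpha,n}-\hbar\rho_n(v_\alpha)\bigr)\leq-1$.
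\end{lem}
\begin{proof}
By Lemma~\ref{lem_rank_one}, the factor $\gamma=\alpha$ in \eqref{eq_r} equals $\hbar\rho_n(v_\alpha)$ if $\alpha$ is short, and $4^{-n}\hbar\rho_n(v_\alpha)$ if $\alpha$ is long. Any other $\gamma\in I_\alpha$ is nonconstant on $\Pi_{\alpha,n}$. Up to terms of negative degree, its factor is $1$ if $\gamma$ is short and $2^{-nk_\gamma}$ if $\gamma$ is long. It remains to check that the sum of $k_\gamma$ over all long $\gamma\in I_\alpha$ is $2\ell(\alpha^\vee)$.

Let $\varpi$ be the sum of the fundamental weights of the two long simple roots. By induction on the length of $w$, the sum of the positive long roots made negative by $w^{-1}$ is $\varpi-w\varpi$. For $w=s_\alpha$ this is $\ell(\alpha^\vee)\alpha$. Pairing with $\alpha^\vee$ finishes the proof.
\end{proof}

\subsection{Normalization at infinity}

\begin{df}\label{df_admissible}
A series $\Theta=\sum_\beta\Theta_\beta p^\beta$ with $\Theta_0=1$ is \emph{admissible} if:
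\begin{enumerate}
\item[(a)] each coefficient of $\log\Theta$ is homogeneous of degree zero, and is a polynomial over $\Q$ divided by $\hbar\eps$ and by a product of forms $n\hbar-\alpha$;
\item[(b)] the residue of $\log\Theta$ at $\eps=0$ is a series in $t=p^K$ alone, with $W$-invariant coefficients;
\item[(c)] the poles of $\Theta_\beta$ along the hyperplanes $\Pi_{\alpha,n}$ are simple, and there
\[
(n\hbar-\alpha)\Theta_\beta=\tilde r_{\alpha,n}\cdot(\Theta_{\beta-n\alpha^\vee}\circ s_\alpha).
\]
\end{enumerate}
\end{df}

The series $Z$ is $W$-invariant, because $G$ acts on $\cM_d$. So Propositions~\ref{prop_poles} and~\ref{prop_eps} say that $\Phi$ becomes admissible under the substitution $q_i=c_ip_i$.

Put $\kappa=a-|a|^2K/\eps$. In the basis of simple coroots, its coordinates are $\kappa_i=a_1+\dots+a_i-|a|^2/\eps$ for $0\leq i\leq N$. The identity $2a\cdot\bar\alpha^\vee=|\bar\alpha^\vee|^2\bar\alpha(a)$ gives
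\begin{equation}\label{eq_kappa}
\kappa\circ s_\alpha=\kappa-\alpha\cdot\alpha^\vee.
\end{equation}
The prefactor of $e^g\Phi$ in Theorem~\ref{thmA} is $q^{-\kappa/\hbar}$.

A \emph{gauge transformation} is a map
\[
\Theta(p)\longmapsto\exp\Bigl(g-\frac1\hbar\sum_i\kappa_if_i\Bigr)\,\Theta(p_0e^{f_0},\dots,p_Ne^{f_N}).
\]
Here $g$ and $f_0,\dots,f_N$ are series in $p$ without constant terms. We require that $f_i\in\Q[[p]]$ and $\sum_if_i\in\Q[[t]]$, that the coefficients of $\hbar\eps g$ are quadratic forms in $(\hbar,\eps,\mm)$ over $\Q$, and that the residue of $g$ at $\eps=0$ is a series in $t$. In terms of $p^{-\kappa/\hbar}\Theta$, this is a change of coordinates followed by multiplication by $e^g$. Gauge transformations are closed under composition. They preserve (a) and (b) by inspection, and (c) by \eqref{eq_kappa}.

\begin{prop}\label{prop_normalize}
Every admissible series has a gauge transform $\Theta$ with $\deg\Theta_\beta\leq-1$ for all $\beta\neq0$.
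\end{prop}
\begin{proof}
We argue by induction on the height $\sum d_i$ of $\beta$. We prove at the same time that the residues of $\Theta_\beta$ along all $\Pi_{\alpha,n}$ have degree at most $0$. The transformation used at a given height does not affect lower heights, so the infinite composition converges.

Fix $\alpha\in R^+$, and complete it to a system $(\alpha,b)$ of linear coordinates on the $(a,\eps)$-space. Partial fractions give a finite sum
\begin{equation}\label{eq_partial}
\Theta_\beta=\Theta'_\beta+\sum_{n\geq1}\frac{R_{\beta,n}(b)}{n\hbar-\alpha},
\end{equation}
where the denominator of $\Theta'_\beta$ is a product of affine forms with linear parts not proportional to $\alpha$. Restricting $\Theta_\beta'$ to a hyperplane $\alpha=\text{const}$ does not increase its degree. Therefore, if both inductive assertions hold for some $\beta'$, then the restriction of $\Theta_{\beta'}$ to $\alpha=-n\hbar$ has degree at most $0$.

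Assume both assertions below the height of $\beta$. By the previous remark, (c) and Lemma~\ref{lem_r_limit}, we get $\deg R_{\beta,n}\leq0$. Let $\Lambda_\beta$ be the coefficient of $p^\beta$ in $\log\Theta$. It differs from $\Theta_\beta$ by products of lower coefficients, which have negative degree. By \eqref{eq_partial}, $\deg(\Lambda_\beta-\Theta'_\beta)\leq-1$.

Expand $\Lambda_\beta$ for large $(a,\eps)$. By (a), this amounts to the Taylor expansion of $\hbar\eps\Lambda_\beta$ in $(\hbar,\mm)$. Thus
\[
\Lambda_\beta=\frac{A_2+A_1}{\hbar\eps}+(\text{degree}\leq-1),
\]
where $A_2$ is independent of $(\hbar,\mm)$ and has degree $2$, while $A_1$ is linear in $(\hbar,\mm)$ and has degree $1$. Their denominators are products of real roots. The same two terms begin the expansion of $\Theta'_\beta$, so they have no pole along $\alpha=0$. As $\alpha$ is arbitrary, $A_2$ and $A_1$ are polynomials.

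By (b), their restrictions to $\eps=0$ are $W$-invariant, and they vanish unless $\beta\in\Z K$. The only invariant quadratic form is $|a|^2$, up to a scalar, and there is no invariant linear form. Hence
\[
\frac{A_2+A_1}{\hbar\eps}=\frac1\hbar\Bigl(c\,\frac{|a|^2}\eps+l(a)+l'(\hbar,\eps,\mm)\Bigr),
\]
with rational linear forms $l,l'$ and $c\in\Q$, where $c=0$ unless $\beta\in\Z K$. We can write $c|a|^2/\eps+l(a)=\sum_i\kappa_if_{i,\beta}$ with $f_{i,\beta}\in\Q$ and $\sum_if_{i,\beta}=-c$. The gauge transformation with $f_i=f_{i,\beta}p^\beta$ and $g=-l'p^\beta/\hbar$ then makes $\deg\Theta_\beta\leq-1$. It changes neither the residues of $\Theta_\beta$ nor the other coefficients of the same height.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}(1)}
Define an operator $D$ by
\[
(\hbar^2\Delta-\hbar\eps\,t\partial_t)(p^{-\kappa/\hbar}\Theta)=p^{-\kappa/\hbar}D\Theta.
\]
Explicitly, $Dp^\beta=D_\beta p^\beta$, where
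\begin{equation}\label{eq_D}
D_\beta=\hbar^2|\bar\beta|^2-\hbar(2a\cdot\bar\beta+d_0\eps).
\end{equation}
In particular, $D_{n\alpha^\vee}=\hbar|\bar\alpha^\vee|^2\,n(n\hbar-\alpha)$.

\begin{thm}[=Theorem~\ref{thmA}(1)]\label{thm_equation}
The series $\Phi(c_0p_0,\dots,c_Np_N)$ has a gauge transform $\Theta$ with $D\Theta=U\Theta$.
\end{thm}
\begin{proof}
Choose $\Theta$ as in Proposition~\ref{prop_normalize}. Define $\widetilde U=D\Theta/\Theta=\sum_{\beta\neq0}\widetilde U_\beta p^\beta$, so that
\begin{equation}\label{eq_HC}
D_\beta\Theta_\beta=\widetilde U_\beta+\sum_{0<\beta'<\beta}\widetilde U_{\beta'}\Theta_{\beta-\beta'}.
\end{equation}

\emph{Step 1: each $\widetilde U_\beta$ is a quadratic form in $(\hbar,\mm)$.} With $\Lambda=\log\Theta$ we have
\begin{equation}\label{eq_riccati}
\widetilde U=\hbar^2\bigl(\Delta\Lambda+|\nabla\Lambda|^2\bigr)-2\hbar\,a\cdot\nabla\Lambda-\hbar\eps\,t\partial_t\Lambda.
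\end{equation}
By (a) and (b), this is homogeneous of degree two and has no pole along $\hbar=0$ or $\eps=0$.

Assume the claim for all $\beta'<\beta$. By \eqref{eq_HC}, we have $\deg\widetilde U_\beta\leq0$, and the poles of $\widetilde U_\beta$ along the $\Pi_{\alpha,n}$ are at most simple. On $\Pi_{\alpha,n}$, equation \eqref{eq_kappa} gives $D_\beta=D_{\beta-n\alpha^\vee}\circ s_\alpha$. Take the residue of \eqref{eq_HC} and use (c). We find that the residue of $\widetilde U_\beta$ is $\tilde r_{\alpha,n}$ times the coefficient of $p^{\beta-n\alpha^\vee}$ in $(D\Theta-\widetilde U\Theta)\circ s_\alpha$, which is zero. So $\widetilde U_\beta$ is a polynomial of degree at most $0$ in $(a,\eps)$, as claimed.

Multiplying $\Theta$ by $\exp\bigl(\sum_{d\geq1}\widetilde U_{dK}t^d/(d\hbar\eps)\bigr)$ is a gauge transformation which preserves the degree bounds. It removes the terms $\widetilde U_{dK}t^d$ from $\widetilde U$. We assume from now on that these vanish.

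\emph{Step 2: if $\widetilde U_\beta\neq0$, then $\beta$ is a multiple of a real coroot.} The leading term of $\Theta_\beta$ has poles only along real roots and $\eps$. By \eqref{eq_D} and \eqref{eq_HC}, this term is $-\widetilde U_\beta/\bigl(\hbar(2a\cdot\bar\beta+d_0\eps)\bigr)$. Since $\bar\beta\neq0$, the form $2a\cdot\bar\beta+d_0\eps$ is proportional to some $\alpha\in R^+$. So $\beta$ is proportional to $\alpha^\vee$. Real coroots are primitive in the coroot lattice, and the claim follows.

\emph{Step 3: the contribution of one root.} Fix $\alpha\in R^+$, and define $v$ by
\[
\hbar^2|\bar\alpha^\vee|^2v(w)=\sum_{j\geq1}\widetilde U_{j\alpha^\vee}w^j.
\]
Let $\phi_j(\nu)$ be as in \eqref{eq_rank_one}. Fix $n\geq1$ and let $0<\beta<n\alpha^\vee$. By (c), $\Theta_\beta$ is regular along $\Pi_{\alpha,n}$, and we restrict \eqref{eq_HC} to this hyperplane. There $D_\beta$ has degree $1$ unless $\beta=j\alpha^\vee$, in which case it equals $\hbar^2|\bar\alpha^\vee|^2j(n-j)$. By induction, modulo terms of negative degree, $\Theta_\beta$ equals $\phi_j(n)$ if $\beta=j\alpha^\vee$ and $0$ otherwise.

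Now apply \eqref{eq_HC} with $\beta=n\alpha^\vee$, and use (c). We obtain $\tilde r_{\alpha,n}=\hbar\rho_n(v)$ modulo terms of negative degree. By Lemma~\ref{lem_r_limit}, $\rho_n(v)=\rho_n(v_\alpha)$ for all $n$, so $v=v_\alpha$. Together with Step 2 and \eqref{eq_U_roots}, this shows that $\widetilde U=U$.
\end{proof}

The function $\Psi$ of Theorem~\ref{thmA} equals $p^{-\kappa/\hbar}\Theta$ up to a factor independent of $p$. Moreover, $Q=16t\exp(\sum_if_i)$ is a series in $t$ alone. We keep this $\Theta$ for the rest of the paper.

\subsection{The stationary limit}

\begin{lem}\label{lem_unique}
Let $a$ be generic or zero. Equation \eqref{eq_floquet} has a solution for a unique series $E$, and $\phi$ is unique up to multiplication by a series in $t$. For generic $a$, equation \eqref{eq_HJ} has a solution for a unique series $E_{\mathrm{cl}}$.
\end{lem}
\begin{proof}
Multiplying by a series in $t$, we may assume that $\phi$ contains no term $t^d$ with $d>0$. Compare the coefficients of $p^\beta$ in order of height. If $\bar\beta\neq0$, then $D_\beta|_{\eps=0}\neq0$, and the equation determines the coefficient of $p^\beta$ in $\phi$. If $\beta=dK$, it determines the coefficient of $t^d$ in $E$. The proof for \eqref{eq_HJ} is the same, with $-2a\cdot\bar\beta$ in place of $D_\beta$.
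\end{proof}

By admissibility we can write
\begin{equation}\label{eq_expansion}
\log\Theta=\frac{\mathcal W}{\hbar\eps}+\log\phi+O(\eps),
\end{equation}
where $\mathcal W$ is a series in $t$, and both $\mathcal W$ and $\hbar\log\phi$ are regular at $\hbar=0$. These series can be specialized to $a=0$, since the forms $n\hbar-\alpha$ do not vanish at $a=\eps=0$.

\begin{lem}\label{lem_stationary}
The series $\phi$ solves \eqref{eq_floquet}, and $E=|a|^2+t\partial_t\mathcal W$. Moreover, $E_{\mathrm{cl}}=E|_{\hbar=0}$.
\end{lem}
\begin{proof}
For the first assertion, set $\eps=0$ in \eqref{eq_riccati}. Setting also $\hbar=0$ gives \eqref{eq_HJ} with $\sigma=(\hbar\log\phi)|_{\hbar=0}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}(2)}
The change of variables does not depend on the masses, so we may compute it when they all equal $\hbar/2$. Then the particles decouple:
\[
U=\hbar^2\sum_iU_0(e^{x_i}),\qquad U_0(w)=\sum_{n\in\Z}\Bigl(\tfrac34u(wt^n)-\tfrac14u(-wt^n)\Bigr).
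\]
Write $\langle\,\cdot\,\rangle$ for the $x$-independent part of a series in $p$, and put
\[
h(w)=\prod_{n\geq0}\frac{1+wt^n}{1-wt^n}\prod_{n\geq1}\frac{1+t^n/w}{1-t^n/w}.
\]

\begin{lem}\label{lem_h}
The function $h^{1/2}$ is an eigenfunction of $(w\partial_w)^2-U_0$, and $\langle h\rangle=\langle h^{-1}\rangle=\theta_4(t)^{-2}$.
\end{lem}
\begin{proof}
We have $h(tw)=h(w^{-1})=-h(w)$. On $\C^\times/t^\Z$, the divisor of $h$ consists of a simple pole at $1$ and a simple zero at $-1$. So $h^{-1/2}(w\partial_w)^2h^{1/2}$ is an even elliptic function with double poles at these points, with leading coefficients $\frac34$ and $-\frac14$. It therefore differs from $U_0$ by a constant.

The series $\langle h\rangle$ is the constant term of the Laurent expansion of $h$ on $|t|<|w|<1$. The constant term on $1<|w|<|t|^{-1}$ is $-\langle h\rangle$. Their difference is given by the residue at $w=1$, and we get
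\[
\langle h\rangle=\prod_{n\geq1}\Bigl(\frac{1+t^n}{1-t^n}\Bigr)^2=\theta_4(t)^{-2}.
\]
Finally, $h(w)^{-1}=h(-w)$ has the same constant term.
\end{proof}

\begin{thm}[=Theorem~\ref{thmA}(2)]\label{thm_lambda}
We have $Q=\theta_2(t)^4/\theta_3(t)^4$.
\end{thm}
\begin{proof}
Put $h_i=h(e^{x_i})$ and $\mathbf h=\prod_ih_i$. The coefficients of $\Theta^\circ=\Theta|_{a=0}$ depend only on $\eps/\hbar$. By \eqref{eq_expansion} and Lemmas~\ref{lem_unique}--\ref{lem_h},
\[
2\nabla\log\Theta^\circ=\nabla\log\mathbf h+O(\eps/\hbar).
\]
By Theorem~\ref{thm_equation}, the function $S=\log(\Psi/\Psi|_{a=0})$ satisfies
\begin{equation}\label{eq_S}
\frac\eps\hbar\,t\partial_tS=\Delta S+|\nabla S|^2+2\nabla\log\Theta^\circ\cdot\nabla S.
\end{equation}
The factor $e^g$ cancels in $S$. So Proposition~\ref{prop_poles}(4) gives
\[
S=\frac1\hbar\Bigl(\frac{|a|^2}\eps\log Q-\sum_ia_iX_i\Bigr)+\frac{S_2}{\hbar^2}+O(\hbar^{-3}),
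\qquad X_i=\log(q_i\cdots q_N),
\]
where $S_2$ and $X_i-x_i$ are power series in $p$. Let $\Delta_{\mathbf h}=\mathbf h^{-1}\nabla\cdot\mathbf h\nabla$.

The coefficient of $\hbar^{-1}$ in \eqref{eq_S} is $\Delta_{\mathbf h}X_i=0$. Since $\Delta$ is invertible on the monomials $p^\beta$ with $\bar\beta\neq0$, this determines $X_i$ up to a series in $t$. Hence
\[
\partial_{x_j}X_i=\delta_{ij}\,h_i^{-1}/\langle h^{-1}\rangle.
\]
In the coefficient of $\hbar^{-2}$, take the part which is even in $a$. The correction to $\nabla\log\Theta^\circ$ contributes a term linear in $a$, so it drops out. We obtain
\[
|a|^2\,t\partial_t\log Q=\Delta_{\mathbf h}S_2^{\mathrm{even}}+\sum_ia_i^2\,h_i^{-2}/\langle h^{-1}\rangle^2.
\]
Multiply by $\mathbf h$ and apply $\langle\,\cdot\,\rangle$. The first term on the right is a divergence and disappears. By Lemma~\ref{lem_h},
\[
t\partial_t\log Q=\frac1{\langle h\rangle\langle h^{-1}\rangle}=\theta_4(t)^4.
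\]
By Jacobi's classical identity, $\theta_2^4/\theta_3^4$ satisfies the same equation. Both series begin with $16t$, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Propositions~\ref{prop_poles} and~\ref{prop_eps}, the denominators of the coefficients of $\hbar\eps\log Z$ are products of forms $n\hbar-\alpha$. For generic $a$, these do not vanish at $\hbar=\eps=0$. This proves the regularity.

We have $\log\Theta=g-\hbar^{-1}\sum_i\kappa_if_i+\log\Phi$ and $\sum_if_i=\log(Q/16t)$. Take residues at $\eps=0$ and apply Proposition~\ref{prop_eps}. Up to terms independent of $a$, this gives
\[
\mathcal W=|a|^2\log(Q/16t)+(\hbar\eps\log Z)\big|_{\eps=0}=\cF\big|_{\eps=0}-|a|^2\log16t.
\]
Both formulas now follow from Lemma~\ref{lem_stationary} and Theorem~\ref{thm_lambda}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
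At $m=\hbar=0$, the potential \eqref{eq_potential} is a sum of $N$ copies of the potential for $N=1$. A sum of rank one solutions then solves \eqref{eq_HJ}. By Lemma~\ref{lem_unique}, $E_{\mathrm{cl}}(a;t)$ is the sum of the rank one energies at $a_1,\dots,a_N$. The function $Q(t)$ does not depend on $N$, and $\log Z$ has no constant term. So the claim follows by integrating the second formula of Theorem~\ref{thmB}.
\end{proof}

\end{document}
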